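\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}

\title{The Barnes--Dickson theorem for periodic sphere coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barnes and Dickson proved in 1967 that each type of Delaunay triangulation carries at most one locally thinnest lattice covering of $\R^d$ by equal balls. We extend their theorem to periodic coverings, in which the lattice and all of its translates are free to move. In every dimension, locally thinnest periodic coverings of the same type have the same density and, up to similarity, the same lattice, and a strict local optimum is unique in its type. A locally thinnest periodic covering is moreover globally thinnest among all point sets, periodic or not, with an isomorphic Delaunay triangulation. For a given number of translates there are only finitely many locally optimal densities, and the least density is found by solving finitely many convex programs. When the deepest holes are simplices, we characterize local optimality by linear conditions and show that it does not depend on the period lattice.
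\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

The sphere covering problem asks for the least dense way to cover $\R^d$ by congruent balls. It was solved in the plane by Kershner \cite{Ker} and is open for every $d\geq 3$. Much more is known when the centers form a lattice, and the thinnest lattice coverings have been determined for $d\leq 5$; see \cite[Chapter 2]{CS} and \cite{Sbook} for surveys.

The theory of lattice coverings rests on two facts. The first, due to Voronoi, is that the lattices of a given dimension have finitely many types of Delaunay triangulation. The second is the theorem of Barnes and Dickson \cite{BD} that each type contains at most one locally thinnest covering, up to similarity. Delone, Dolbilin, Ryshkov and Shtogrin \cite{DDRS} explained this by convexity in the Gram matrix of the lattice. Sch\"urmann and Vallentin \cite{SV} turned that convexity into a practical method based on determinant maximization.

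The natural next class consists of the \emph{periodic} sets, which are finite unions of translates of a lattice. These approximate the optimal covering density arbitrarily well. For periodic packings, a theory of local optimality has been developed by Sch\"urmann \cite{Sper} and by Andreanov and Kallus \cite{AK}. For periodic coverings, the lattice theory carries over provided that the coordinates of the translation vectors in a lattice basis are held fixed \cite{DSV,Sbook}. Once they are allowed to vary, the convexity argument breaks down. Squared distances are no longer linear in the parameters, and the sets with a given Delaunay triangulation no longer form a polyhedral cone. For finite point sets, such realization spaces can be disconnected and arbitrarily complicated \cite{APT}. To our knowledge, it has remained open whether the Barnes--Dickson theorem survives in this setting, even for two translates in $\R^3$.

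\subsection{Our contributions}

We show that it does, for every dimension and every number of translates. Write $R(X)$ for the covering radius and $\Theta(X)$ for the covering density of a set $X$. A periodic set $(X,\Lambda)$ is \emph{locally optimal} if no small change of the lattice $\Lambda$ and of the translation vectors decreases $\Theta$. Precise definitions are given in Section~\ref{sec:periodic}.

\begin{theorem}\label{thm:unique}
Let $(X,\Lambda)$ and $(Y,\Lambda')$ be locally optimal periodic sets in $\R^d$ which have Delaunay triangulations of the same type. Then the following hold.
\begin{enumerate}
\item $\Theta(X)=\Theta(Y)$.
\item After applying a similarity to $Y$, we have $\Lambda'=\Lambda$ and $R(Y)=R(X)$, and balls of radius $R(X)$ keep covering $\R^d$ while the points of $X$ move linearly to the corresponding points of $Y$.
\item If $(X,\Lambda)$ is strictly locally optimal, then $Y$ is similar to $X$.
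\end{enumerate}
\end{theorem}

For a single translate, (2) is the uniqueness theorem of Barnes and Dickson. For several translates, strictness cannot be omitted from (3), since a locally optimal covering may contain balls that are free to move (Example~\ref{ex:free}). No general position assumption is made: the triangulations may be proper refinements of the Delaunay subdivisions.

Local optimality is a condition on finitely many parameters. Nevertheless, it forces global optimality in an infinite-dimensional class.

\begin{theorem}\label{thm:global}
Let $(X,\Lambda)$ be a locally optimal periodic set and let $\T$ be a $\Lambda$-invariant Delaunay triangulation of $X$. Let $Y\subset\R^d$ be any locally finite set with finite covering radius. If $Y$ has a Delaunay triangulation that is isomorphic to $\T$ as an abstract simplicial complex, then $\Theta(Y)\geq\Theta(X)$.
\end{theorem}

Together with a periodic version of Voronoi's finiteness theorem, our method gives the same reduction of the covering problem that is available for lattices.

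\begin{theorem}\label{thm:finite}
Fix $d$ and $m$, and consider the periodic sets in $\R^d$ with at most $m$ translates.
\begin{enumerate}
\item The locally optimal sets have only finitely many densities and, up to similarity, only finitely many period lattices. Up to similarity, only finitely many are strictly locally optimal.
\item The least covering density is attained, and it is determined by finitely many convex programs of determinant maximization type, one for each type of Delaunay triangulation.
\end{enumerate}
\end{theorem}

Our last result compares different period lattices. A \emph{deep hole} of $X$ is a point at distance $R(X)$ from $X$, and it is \emph{simple} if its nearest points in $X$ are affinely independent. A \emph{balanced stress} is a system of positive weights on deep holes satisfying the linear conditions of Definition~\ref{def:stress}.

\begin{theorem}\label{thm:period}
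Let $(X,\Lambda)$ be a periodic set whose deep holes are all simple. Then the following are equivalent:
\begin{enumerate}
\item $(X,\Lambda)$ is locally optimal;
\item $(X,\Lambda)$ has a balanced stress;
\item there is $\varepsilon>0$ such that $\Theta(\{Ax+\xi(x):x\in X\})\geq\Theta(X)$ for every matrix $A$ with $\|A-I_d\|<\varepsilon$ and every map $\xi:X\to\R^d$ with $\sup|\xi|<\varepsilon$.
\end{enumerate}
In particular, if $X$ is locally optimal for one period lattice, then it is locally optimal for all of them.
\end{theorem}

We do not know whether (1) implies (3) without the hypothesis on the deep holes. That hypothesis is not needed in Theorems~\ref{thm:unique}--\ref{thm:finite}.

The proofs replace the circumradius of a simplex by the radius of its smallest enclosing ball. The square of this radius is a maximum of spring energies with nonnegative spring constants, so the Lagrange multipliers at a local optimum form a nonnegative equilibrium stress on a periodic graph. The link between enclosing radii and Delaunay triangulations is due to Rajan \cite{Raj}. Bounding radii from below by such energies is the idea behind the method of moments of inertia of Delone and Ryshkov; see \cite{SV}. We then use the fact that a stationary point of such an energy at fixed cell volume is a global minimizer. For connected graphs with positive weights this goes back to Kotani and Sunada \cite{KS}, and Dewar, Schulze, Tanigawa and Theran \cite[Section 8]{DSTT} proved it for positive semidefinite stresses of maximal rank. Our graphs may be disconnected, so we include a short proof along the same lines (Proposition~\ref{prop:energy}).

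\subsection{Structure of the paper}

Section~\ref{sec:periodic} sets up periodic sets, their realizations and enclosing radii. Balanced stresses and their energy are introduced in Section~\ref{sec:stress}. In Section~\ref{sec:necessary} we show that every local optimum has a balanced stress, and deduce Theorem~\ref{thm:unique}. Section~\ref{sec:sufficient} treats non-periodic competitors and contains the proofs of Theorems~\ref{thm:global} and~\ref{thm:period}, followed by examples. Theorem~\ref{thm:finite} is proved in Section~\ref{sec:finite}.

\section{Periodic sets and their triangulations}\label{sec:periodic}

\subsection{Basic definitions}

Let $B_t$ be the closed ball of radius $t$ about the origin, and put $\kappa_d=\vol B_1$. For a locally finite set $X\subset\R^d$, the \emph{covering radius} is $R(X)=\sup_{z\in\R^d}\min_{x\in X}|z-x|$. We only consider sets with $R(X)<\infty$. The \emph{covering density} of $X$ is
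\[
\Theta(X)=R(X)^d\,\liminf_{t\to\infty}\frac{|X\cap B_t|}{t^d}.
\]
A \emph{periodic set with $m$ translates} is a pair $(X,\Lambda)$, where $\Lambda$ is a lattice of rank $d$ and $X$ is a union of $m$ distinct cosets of $\Lambda$. In this case
\[
\Theta(X)=\frac{m\,\kappa_d\,R(X)^d}{\det\Lambda}.
\]

An open ball $B$ is \emph{empty} if it contains no point of $X$. Its radius is then at most $R(X)$. The polytopes $\conv(X\cap\partial B)$, for $B$ empty, form the \emph{Delaunay subdivision} of $\R^d$. A \emph{Delaunay triangulation} of $X$ is a triangulation of $\R^d$ with vertex set $X$ in which the vertices of each simplex lie on the boundary of an empty ball. We identify a simplex with its vertex set.

Every periodic set has a $\Lambda$-invariant Delaunay triangulation. Indeed, the lexicographic order on $\R^d$ is translation invariant, and we may take the pulling triangulation of each Delaunay cell with respect to this order. Invariant triangulations $\T$ of $(X,\Lambda)$ and $\T'$ of $(Y,\Lambda')$ have the same \emph{type} if there are a simplicial isomorphism $y:\T\to\T'$ and a linear map $A$ with $A\Lambda=\Lambda'$ such that
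\begin{equation}\label{eq:equivariant}
y(x+a)=y(x)+Aa\qquad\text{for all }x\in X,\ a\in\Lambda.
\end{equation}

\subsection{Realizations and local optimality}

A \emph{realization} of $(X,\Lambda)$ is any map $y:X\to\R^d$ that satisfies \eqref{eq:equivariant} for some $d\times d$ matrix $A$, called its \emph{linear part}. Equivalently,
\[
y(x)=Ax+\xi(x),
\]
where $\xi:X\to\R^d$ is constant on each coset of $\Lambda$. The realizations form a vector space of dimension $d^2+dm$. We do not require $y$ to be injective or $A$ to be invertible, although both hold near the identity map.

\begin{definition}
A periodic set $(X,\Lambda)$ is \emph{locally optimal} if $\Theta(y(X))\geq\Theta(X)$ for all realizations $y$ in a neighborhood of the identity. It is \emph{strictly locally optimal} if the neighborhood can be chosen so that equality holds only when $y$ is the restriction of a similarity.
\end{definition}

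\subsection{Enclosing radii}

For a finite set $S\subset\R^d$, let $\rad S$ be the radius of the smallest closed ball containing $S$. Given a finite set $\sigma$, the function $y\mapsto\rad y(\sigma)$ on maps $y:\sigma\to\R^d$ is convex, as one sees by averaging the centers of the balls. For a probability vector $\lambda$ on $\sigma$, put $\bar y=\sum_v\lambda_vy(v)$ and
\[
\Var_\lambda(y)=\sum_{v\in\sigma}\lambda_v|y(v)-\bar y|^2=\sum_{\{u,v\}\subset\sigma}\lambda_u\lambda_v|y(u)-y(v)|^2 .
\]
For every $c\in\R^d$ we have
\begin{equation}\label{eq:steiner}
\sum_{v\in\sigma}\lambda_v|y(v)-c|^2=\Var_\lambda(y)+|\bar y-c|^2 .
\end{equation}
The next lemma is standard.

\begin{lemma}\label{lem:radius}
We have $(\rad y(\sigma))^2=\max_\lambda\Var_\lambda(y)$. Moreover, every point of $\conv y(\sigma)$ is within distance $\rad y(\sigma)$ of a point of $y(\sigma)$.
\end{lemma}

\begin{proof}
Let $c$ be the center of the smallest enclosing ball. By \eqref{eq:steiner}, $\Var_\lambda(y)\leq(\rad y(\sigma))^2$ for all $\lambda$. The point $c$ is a convex combination of the points of $y(\sigma)$ on the boundary of the ball, since otherwise a small move of $c$ would bring it closer to all of them. The coefficients of this combination give equality. Finally, a point of $\conv y(\sigma)$ equals $\bar y$ for some $\lambda$, and some $v$ satisfies $|y(v)-\bar y|^2\leq\Var_\lambda(y)$.
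\end{proof}

Let $\T$ be a $\Lambda$-invariant Delaunay triangulation of $X$. For a realization $y$ we define
\[
r_\T(y)=\max_{\sigma\in\T}\rad y(\sigma).
\]
The maximum is over finitely many $\Lambda$-orbits, and $r_\T$ is a convex function.

We will twice use the following consequence of Brouwer's fixed point theorem: \emph{a continuous map $f:\R^d\to\R^d$ at bounded distance from a homeomorphism $g$ of $\R^d$ is surjective.} To see this, fix $w\in\R^d$. The map $z\mapsto w+z-f(g^{-1}(z))$ has bounded image, so it has a fixed point $z$, and then $f(g^{-1}(z))=w$.

\begin{lemma}\label{lem:cover}
If $y$ is a realization with invertible linear part, then $R(y(X))\leq r_\T(y)$. Equality holds if $y$ maps $\T$ isomorphically onto a Delaunay triangulation of $y(X)$, and in particular if $y$ is the identity.
\end{lemma}

\begin{proof}
Extend $y$ affinely over each simplex of $\T$. The extension is at bounded distance from the linear part of $y$, so it is surjective. Hence the sets $\conv y(\sigma)$ cover $\R^d$, and the inequality follows from Lemma~\ref{lem:radius}. If each $y(\sigma)$ lies on the boundary of an empty ball, then $\rad y(\sigma)\leq R(y(X))$, which gives the reverse inequality.
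\end{proof}

Note that the inequality holds even when the simplices $y(\sigma)$ overlap or degenerate. This is why we never need to know which realizations of $\T$ are Delaunay triangulations.

\section{Balanced stresses}\label{sec:stress}

Throughout this section $(X,\Lambda)$ is a periodic set and $R=R(X)$.

\begin{definition}\label{def:stress}
A \emph{stress} of $(X,\Lambda)$ is a finite family of triples $(c_k,\lambda^k,\mu_k)$ in which
\begin{itemize}
\item $c_k$ is a deep hole of $X$,
\item $\lambda^k$ is a probability vector on the points of $X$ nearest to $c_k$, with $\sum_v\lambda^k_v\,v=c_k$, and
\item the numbers $\mu_k$ are positive and sum to $1$.
\end{itemize}
The supports $\sigma_k$ of the vectors $\lambda^k$ are called the \emph{supports} of the stress. The stress is \emph{balanced} if
\begin{align}
\sum_k\mu_k\sum_{v\in\sigma_k\cap(x+\Lambda)}\lambda^k_v\,(v-c_k)&=0\qquad\text{for all }x\in X,\label{eq:force}\\
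\sum_k\mu_k\sum_{v\in\sigma_k}\lambda^k_v\,(v-c_k)(v-c_k)^\top&=\frac{R^2}{d}\,I_d.\label{eq:isotropy}
\end{align}
\end{definition}

If $c_k$ is simple, then $\lambda^k$ is determined by $c_k$. So when all deep holes are simple, finding a balanced stress is a linear feasibility problem in the weights $\mu_k$, with one variable for each $\Lambda$-orbit of deep holes.

The \emph{energy} of a realization $y$ with respect to a stress is
\[
\E(y)=\sum_k\mu_k\Var_{\lambda^k}(y).
\]
This is the energy per cell of a periodic network of springs with the nonnegative constants $\mu_k\lambda^k_u\lambda^k_v$. Equation \eqref{eq:force} says that the network is in equilibrium at $X$, and \eqref{eq:isotropy} says that it pulls equally in all directions.

\begin{proposition}\label{prop:energy}
Suppose that $(X,\Lambda)$ has a balanced stress with supports $\sigma_k$. Then every realization $y$, with linear part $A$, satisfies
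\[
\max_k\,(\rad y(\sigma_k))^2\ \geq\ \E(y)\ \geq\ \frac{R^2}{d}\Tr(A^\top A)\ \geq\ R^2\,|\det A|^{2/d}.
\]
The last inequality is an equality only if $A^\top A$ is a scalar matrix.
\end{proposition}

\begin{proof}
The first inequality follows from Lemma~\ref{lem:radius}. Write $y(x)=Ax+\xi(x)$. Since $\sum_v\lambda^k_v(v-c_k)=0$, we have
\begin{equation}\label{eq:expand}
\Var_{\lambda^k}(y)=\sum_v\lambda^k_v|A(v-c_k)|^2+2\sum_v\lambda^k_v\langle A(v-c_k),\xi(v)\rangle+\Var_{\lambda^k}(\xi).
\end{equation}
Multiply by $\mu_k$ and sum over $k$. The first terms add up to $(R^2/d)\Tr(A^\top A)$ by \eqref{eq:isotropy}. The second terms add up to zero by \eqref{eq:force}, because $\xi$ is constant on cosets. The third terms are nonnegative. This proves the middle inequality. The last inequality and its equality case are the AM--GM inequality for the eigenvalues of $A^\top A$.
\end{proof}

\section{A necessary condition for local optimality}\label{sec:necessary}

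\subsection{Existence of balanced stresses}

\begin{proposition}\label{prop:necessary}
Let $(X,\Lambda)$ be locally optimal and let $\T$ be any $\Lambda$-invariant Delaunay triangulation of $X$. Then $(X,\Lambda)$ has a balanced stress whose supports are simplices of $\T$.
\end{proposition}

\begin{proof}
Put $R=R(X)$. Choose one simplex from each $\Lambda$-orbit of $\T$, and let $K$ be the compact set of pairs $\alpha=(\sigma,\lambda)$, where $\sigma$ is a chosen simplex and $\lambda$ is a probability vector on $\sigma$. For a realization $y$ with invertible linear part $A$, put
\[
g_\alpha(y)=\Var_\lambda(y)\,|\det A|^{-2/d},\qquad g(y)=\max_{\alpha\in K}g_\alpha(y)=r_\T(y)^2\,|\det A|^{-2/d}.
\]
By Lemma~\ref{lem:cover} we have $g(\mathrm{id})=R^2$, and for $y$ near the identity
\[
\frac{m\kappa_d}{\det\Lambda}\,g(y)^{d/2}\ \geq\ \Theta(y(X))\ \geq\ \Theta(X)=\frac{m\kappa_d}{\det\Lambda}\,R^d .
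\]
Hence the identity is a local minimizer of $g$.

Let $K_0=\{\alpha\in K:g_\alpha(\mathrm{id})=R^2\}$. Suppose that $(\sigma,\lambda)\in K_0$. The simplex $\sigma$ lies on the boundary of an empty ball, with center $c$ and radius $\rho\leq R$ say. By \eqref{eq:steiner},
\[
\rho^2=R^2+\Big|\sum_v\lambda_vv-c\Big|^2 .
\]
So $\rho=R$ and $c=\sum_v\lambda_vv$. Thus $c$ is a deep hole and $\sigma$ consists of nearest points to $c$. By \eqref{eq:expand}, the derivative of $g_{(\sigma,\lambda)}$ at the identity, in the direction of the realization $x\mapsto Mx+\xi(x)$, is
\begin{equation}\label{eq:derivative}
2\sum_v\lambda_v\big\langle v-c,\ M(v-c)+\xi(v)\big\rangle-\frac{2R^2}{d}\Tr M .
\end{equation}

We claim that $0$ lies in the convex hull of the derivatives $dg_\alpha(\mathrm{id})$, $\alpha\in K_0$. This convex hull is compact. If it misses $0$, then there is a direction along which the derivative of $g_\alpha$ is less than some $-\delta<0$ for all $\alpha\in K_0$, and hence for all $\alpha$ in an open neighborhood $U$ of $K_0$. On the compact set $K\setminus U$ the values $g_\alpha(\mathrm{id})$ are bounded away from $R^2$. A sufficiently small step in this direction therefore decreases $g$, which is a contradiction.

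So some finite convex combination of the functionals \eqref{eq:derivative} vanishes. Setting $M=0$ gives \eqref{eq:force}, and setting $\xi=0$ gives \eqref{eq:isotropy}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:unique}}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Scale $Y$ so that $R(Y)=R(X)=R$. Let $y:\T\to\T'$ be an isomorphism of the two Delaunay triangulations satisfying \eqref{eq:equivariant}. Then $y$ is a realization of $(X,\Lambda)$, and $r_\T(y)=R$ by Lemma~\ref{lem:cover}. Propositions~\ref{prop:necessary} and~\ref{prop:energy} give
\begin{equation}\label{eq:squeeze}
1\geq\frac1d\Tr(A^\top A)\geq|\det A|^{2/d}.
\end{equation}
Exchanging the roles of $X$ and $Y$ gives $|\det A^{-1}|\leq1$. Hence $|\det A|=1$. The two sets have the same number of translates, so (1) follows.

Equality now holds throughout \eqref{eq:squeeze}, so $A$ is orthogonal. Replacing $Y$ by $A^{-1}Y$, we may assume that $\Lambda'=\Lambda$ and $y(x)=x+\xi(x)$. Put $y_t(x)=x+t\xi(x)$ for $0\leq t\leq1$. By Lemma~\ref{lem:cover} and the convexity of $r_\T$,
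\[
R(y_t(X))\leq r_\T(y_t)\leq(1-t)\,r_\T(\mathrm{id})+t\,r_\T(y)=R .
\]
This proves (2), and it shows that $\Theta(y_t(X))\leq\Theta(X)$. If $(X,\Lambda)$ is strictly locally optimal, then for small $t>0$ the map $y_t$ is the restriction of a similarity. Its linear part is $I_d$, so $\xi$ is constant and $Y$ is a translate of $X$. This proves (3).
\end{proof}

Taking $Y=X$ in this proof shows that a strict local optimum realizes its combinatorial symmetries.

\begin{corollary}
Let $(X,\Lambda)$ be strictly locally optimal and let $\T$ be a $\Lambda$-invariant Delaunay triangulation of $X$. Then every simplicial automorphism of $\T$ that normalizes the action of $\Lambda$ is the restriction of an isometry.
\end{corollary}

\section{Sufficient conditions for optimality among arbitrary point sets}\label{sec:sufficient}

\subsection{A density bound for non-periodic sets}

A non-periodic deformation of $X$ has no linear part, so Proposition~\ref{prop:energy} does not apply to it directly. However, after averaging over a large box of lattice translations, it is close to a realization near every point. This gives a pointwise bound on the Jacobian of the averaged map.

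\begin{proposition}\label{prop:average}
Let $(X,\Lambda)$ be a periodic set with a balanced stress, with supports $\sigma_k$. Let $y:\R^d\to\R^d$ be a Lipschitz map that is injective on $X$ and at bounded distance from a homeomorphism of $\R^d$. Suppose that $\rad y(\sigma_k+a)\leq r$ for all $k$ and all $a\in\Lambda$. Then
\[
r^d\,\liminf_{t\to\infty}\frac{|y(X)\cap B_t|}{t^d}\ \geq\ \Theta(X).
\]
\end{proposition}

\begin{proof}
Let $m$ be the number of translates and put $R=R(X)$. Fix a basis $b_1,\dots,b_d$ of $\Lambda$ and let $\Pi=\{\sum_i\zeta_ib_i:0\leq\zeta_i<1\}$. For a positive integer $s$, put $\Lambda_s=\Lambda\cap s\Pi$ and define
\[
h(z)=\frac1{s^d}\sum_{a\in\Lambda_s}y(z+a),\qquad f(z)=\frac1{\det\Lambda}\int_\Pi h(z+\zeta)\,d\zeta .
\]
Since $y$ is Lipschitz, $f$ is at bounded distance from $y$, and so $f$ is surjective. By convexity of the enclosing radius,
\begin{equation}\label{eq:hradius}
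\rad h(\sigma_k+a)\leq r\qquad\text{for all $k$ and all }a\in\Lambda .
\end{equation}

We first bound the Jacobian of $f$. The constants implied below do not depend on $s$ or $z$. Put $\delta_i(z)=h(z+b_i)-h(z)$. The sum defining $\delta_i$ telescopes to
\[
\delta_i(z)=\frac1{s^d}\sum_a\big(y(z+a+sb_i)-y(z+a)\big),
\]
where $a$ runs over the $s^{d-1}$ points of $\Lambda_s$ whose $i$-th coordinate is zero. Hence $\delta_i$ has Lipschitz constant $O(1/s)$. The map $f$ is continuously differentiable, and $Df(z)b_i$ is the mean of $\delta_i(z+\zeta)$ over the facet $\zeta_i=0$ of $\Pi$.

Fix $z$ and put $A=Df(z)$. By the above, $\delta_i(x)=Ab_i+O(1/s)$ whenever $|x-z|=O(1)$. Consequently
\begin{equation}\label{eq:almost}
h(x+a)=h(x)+Aa+O(1/s)\qquad\text{for }x\in z+\Pi\text{ and }a\in\Lambda\text{ with }|a|=O(1).
\end{equation}
Let $q$ be the realization with linear part $A$ that agrees with $h$ on the $m$ points of $X\cap(z+\Pi)$. Each $\sigma_k$ has a translate $\sigma_k+a_k$ that meets $z+\Pi$, and on this translate $q=h+O(1/s)$ by \eqref{eq:almost}. Using \eqref{eq:hradius}, we get
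\[
\rad q(\sigma_k)=\rad q(\sigma_k+a_k)\leq r+O(1/s).
\]
Proposition~\ref{prop:energy}, applied to $q$, now shows that for some constant $C$
\[
|\det Df(z)|\leq J_s:=\Big(\frac{r+C/s}{R}\Big)^d\qquad\text{for all }z\in\R^d .
\]

We next count points. Let $E_t=f^{-1}(B_t)$. Since $f$ is surjective, $f(E_t)=B_t$, and the area formula gives $\kappa_dt^d\leq J_s\vol E_t$. There is a constant $C_s$, independent of $z$, such that $|y(x)-f(z)|\leq C_s$ whenever $x\in z+\Pi$. So for $z\in E_t$, all $m$ points of $X\cap(z+\Pi)$ are mapped by $y$ into $B_{t+C_s}$. Each $x\in X$ lies in $z+\Pi$ for a set of $z$ of volume $\det\Lambda$. As $y$ is injective on $X$, it follows that
\[
\det\Lambda\cdot|y(X)\cap B_{t+C_s}|\ \geq\ m\vol E_t\ \geq\ \frac{m\kappa_dt^d}{J_s}.
\]
Letting first $t\to\infty$ and then $s\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
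By Proposition~\ref{prop:necessary} there is a balanced stress whose supports are simplices of $\T$. Let $y:X\to Y$ be the given isomorphism, extended affinely over each simplex. Both triangulations are locally finite, so $y$ is a homeomorphism of $\R^d$. For every $\sigma\in\T$ the set $y(\sigma)$ lies on the boundary of an empty ball of $Y$, and so $\rad y(\sigma)\leq R(Y)$. Since $\T$ has finitely many simplices up to translation, this also shows that $y$ is Lipschitz. Now apply Proposition~\ref{prop:average} with $r=R(Y)$.
\end{proof}

\subsection{Independence of the period lattice}

For the next result, only the holes that are used by the stress need to be simple.

\begin{proposition}\label{prop:stable}
If $(X,\Lambda)$ has a balanced stress in which every hole $c_k$ is simple, then statement (3) of Theorem~\ref{thm:period} holds.
\end{proposition}

\begin{proof}
Let $y(x)=Ax+\xi(x)$ be as in that statement, where $\|\cdot\|$ is the operator norm, and put $Y=y(X)$. For small $\varepsilon$, the matrix $A$ is invertible and $y$ is injective. The affine extension of $y$ over a $\Lambda$-invariant triangulation of $X$ is Lipschitz and lies within distance $\varepsilon$ of $A$. By Proposition~\ref{prop:average}, it suffices to show that each set $y(\sigma_k+a)$ lies on the boundary of an empty ball of $Y$, since then $\rad y(\sigma_k+a)\leq R(Y)$. The map $x\mapsto y(x+a)-Aa$ has the same form as $y$, so we may assume that $a=0$.

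Let $N_k\supset\sigma_k$ be the set of points of $X$ nearest to $c_k$. Since $N_k$ is affinely independent, there is a sphere through $y(N_k)$ whose center and radius tend to $c_k$ and $R(X)$ as $\varepsilon\to0$, uniformly in $y$. There is $\eta>0$ such that $|x-c_k|\geq R(X)+\eta$ for all $x\in X\setminus N_k$. For these $x$,
\[
|y(x)-c_k|\geq(1-\varepsilon)(R(X)+\eta)-\varepsilon(1+|c_k|).
\]
So for small $\varepsilon$ the sphere bounds an empty ball. There are finitely many indices $k$, so a single $\varepsilon$ works for all of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:period}]
Proposition~\ref{prop:necessary} shows that (1) implies (2), and Proposition~\ref{prop:stable} shows that (2) implies (3). Statement (3) does not involve $\Lambda$, and it implies local optimality with respect to every period lattice of $X$.
\end{proof}

\subsection{Symmetric examples}

\begin{corollary}\label{cor:symmetric}
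Let $(X,\Lambda)$ be a periodic set with at least one simple deep hole. Let $\Gamma$ be a group of isometries of $X$ that contains the translations by $\Lambda$ as a normal subgroup. Suppose that the linear parts of $\Gamma$ act irreducibly on $\R^d$, and that each $x\in X$ is the only point of $\R^d$ fixed by its stabilizer in $\Gamma$. Then statement (3) of Theorem~\ref{thm:period} holds.
\end{corollary}

\begin{proof}
A deep hole lies in the convex hull of its nearest points, since otherwise it could be moved further from $X$. Take the images of a simple deep hole under representatives of the finite group $\Gamma/\Lambda$, with their barycentric coordinates and with equal weights. The left side of \eqref{eq:isotropy} is a symmetric matrix of trace $R(X)^2$ that commutes with all linear parts of $\Gamma$, so it equals $(R(X)^2/d)I_d$. The left side of \eqref{eq:force} is fixed by the linear parts of the stabilizer of $x$, so it vanishes. Hence Proposition~\ref{prop:stable} applies.
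\end{proof}

\begin{example}
The lattice $A_d^*$ has an irreducible automorphism group, and its Delaunay subdivision is affinely equivalent to the Freudenthal triangulation of $\R^d$; see \cite{CS,Sbook}. By Corollary~\ref{cor:symmetric} and Theorem~\ref{thm:global}, every point set with a Delaunay triangulation isomorphic to the Freudenthal triangulation has covering density at least $\Theta(A_d^*)$, however far it is from a lattice.
\end{example}

\begin{example}\label{ex:a15}
Let $\Lambda=4\Z^3$, and let $X$ be the union of the eight cosets represented by
\[
(0,0,0),\quad(2,2,2),\quad(\pm1,0,2),\quad(2,\pm1,0),\quad(0,2,\pm1).
\]
This is the A15 crystal structure. Let $\Gamma$ be generated by $\Lambda$, the sign changes and cyclic permutations of the coordinates, and the map $(x_1,x_2,x_3)\mapsto(x_2+2,x_1+2,x_3+2)$. The following three tetrahedra have no further point of $X$ inside or on their circumspheres. The last column gives the number of $\Lambda$-orbits in the $\Gamma$-orbit.
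\[
\begin{array}{l|c|c|c|c}
\text{vertices}&\text{circumcenter}&\text{radius}^2&\text{volume}&\text{number}\\ \hline
(0,0,0),(1,0,2),(2,1,0),(0,2,1)&(5/6,5/6,5/6)&25/12&3/2&16\\
(0,0,0),(\pm1,0,2),(0,2,1)&(0,5/8,5/4)&125/64&4/3&24\\
(1,0,2),(3,0,2),(2,\pm1,0)&(2,0,1)&2&4/3&6
\end{array}
\]
The volumes add up to $64=\det\Lambda$, so there are no other Delaunay cells. The linear parts of $\Gamma$ are all the signed permutation matrices, and $\Gamma$ has two orbits on $X$. The origin is the only point fixed by all sign changes, and $(1,0,2)$ is the only point fixed by the element $(x_1,x_2,x_3)\mapsto(2-x_1,x_3-2,2-x_2)$ of $\Gamma$. Hence Corollary~\ref{cor:symmetric} applies, and $X$ is a non-lattice covering of density $125\pi/(144\sqrt3)\approx1.5745$ that is locally optimal for every period lattice.
\end{example}

\begin{example}\label{ex:free}
The deep holes in Example~\ref{ex:a15} are the points $(\pm\frac56,\pm\frac56,\pm\frac56)$ and their translates by $\Lambda$ and $(2,2,2)+\Lambda$. Their squared distances from $(2,0,2)$ are at least $11/4>25/12$. So for every $w$ near $(2,0,2)$, the set $X_w=X\cup(w+\Lambda)$ has the same covering radius as $X$, and it has the same deep holes with the same nearest points. It inherits the balanced stress of $X$, and so it is locally optimal by Proposition~\ref{prop:stable}. Uncountably many pairwise non-similar sets $X_w$ share a type of Delaunay triangulation. Hence strictness is needed in Theorem~\ref{thm:unique}(3).
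\end{example}

\section{Finiteness and convex programming}\label{sec:finite}

\subsection{Finitely many types}

\begin{lemma}\label{lem:types}
For fixed $d$ and $m$, the invariant Delaunay triangulations of periodic sets in $\R^d$ with $m$ translates have only finitely many types.
\end{lemma}

\begin{proof}
Choose a Minkowski-reduced basis $b_1,\dots,b_d$ of $\Lambda$. Such a basis satisfies $|\langle b_i,b_j\rangle|\leq|b_i|^2/2$ for $i\neq j$, and $\prod_i|b_i|\leq C_d\det\Lambda$ with $C_d$ depending only on $d$; see \cite[Chapter 2]{Sbook}. The matrix $M=(\langle b_i,b_j\rangle/|b_i|^2)_{i,j}$ therefore has entries in $[-1,1]$ and determinant at least $C_d^{-2}$. So $M^{-1}$ is bounded in terms of $d$. If $w=\sum_jw_jb_j$ lies in the Voronoi cell of $\Lambda$, then $|\langle w,b_i\rangle|\leq|b_i|^2/2$, that is, $|\sum_jM_{ij}w_j|\leq1/2$ for all $i$. Hence the coordinates $w_j$ are bounded in terms of $d$.

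Let $\sigma$ be a Delaunay simplex, on the boundary of an empty ball with center $c$. Each $v\in\sigma$ is a point of $v+\Lambda$ nearest to $c$, so $c-v$ lies in the Voronoi cell of $\Lambda$. Thus the differences of the vertices of $\sigma$ have bounded coordinates. Choose coset representatives $x_1,\dots,x_m$ with coordinates in $[0,1)$. Then every simplex has a $\Lambda$-translate whose vertices are of the form $x_i+\sum_jk_jb_j$, with the integers $k_j$ bounded in terms of $d$. The lists of labels $(i,k)$ of these simplices determine the type, and there are only finitely many possible lists.
\end{proof}

\subsection{One convex program for each type}

Fix a $\Lambda$-invariant Delaunay triangulation $\T$ of a periodic set $(X,\Lambda)$, together with coset representatives $x_1,\dots,x_m$ and a basis $b_1,\dots,b_d$ of $\Lambda$. Let $e_1,\dots,e_{m-1}$ be the standard basis of $\R^{m-1}$ and put $e_m=0$. To the vertex $v=x_i+\sum_jk_jb_j$ we assign the integer vector $\hat v=(e_i,k)\in\R^{m-1}\times\R^d$. For a symmetric matrix $G$ of order $m-1+d$, let $G_0$ denote its lower right $d\times d$ block. Consider the problem
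\[
\begin{array}{lll}
(\mathrm P_\T)&\text{maximize}&\det G_0\\[2pt]
&\text{subject to}&G\succeq0,\quad\displaystyle\sum_{\{u,v\}\subset\sigma}\lambda_u\lambda_v\,(\hat u-\hat v)^\top G(\hat u-\hat v)\leq1,
\end{array}
\]
where $\sigma$ ranges over representatives of the orbits of $\T$, and $\lambda$ over the probability vectors on $\sigma$. The constraints are convex in $G$ and $\log\det$ is concave, so this is a convex program. The choice $\lambda_u=\lambda_v=1/2$ bounds $(\hat u-\hat v)^\top G(\hat u-\hat v)$ for every edge $uv$, and the vectors $\hat u-\hat v$ span $\R^{m-1+d}$ because $\T$ is connected. So the feasible region is compact and the maximum, which we denote by $D(\T)$, is attained. It is positive, since small multiples of the identity matrix are feasible.

\begin{lemma}\label{lem:program}
The minimum of $r_\T(y)^d/(|\det A|\det\Lambda)$, over the realizations $y$ with invertible linear part $A$, is attained and equals $D(\T)^{-1/2}$.
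\end{lemma}

\begin{proof}
Up to translation, the realizations are the maps $y(v)=P\hat v$, where $P$ is a $d\times(m-1+d)$ matrix. Scale $y$ so that $r_\T(y)=1$. Then $G=P^\top P$ is feasible by Lemma~\ref{lem:radius}, and $\det G_0=(\det A\det\Lambda)^2$. This shows that the ratio is at least $D(\T)^{-1/2}$.

Conversely, write an optimal $G$ as $Q^\top Q$, where $Q$ is square. By Lemma~\ref{lem:radius}, which holds in every dimension, the map $v\mapsto Q\hat v$ sends each simplex into a ball of radius $1$ in $\R^{m-1+d}$. Compose this map with the orthogonal projection onto the $d$-dimensional span of the last $d$ columns of $Q$. The projection does not increase enclosing radii and does not change $G_0$. We obtain a realization $y$ with $r_\T(y)\leq1$ and $|\det A|\det\Lambda=D(\T)^{1/2}$.
\end{proof}

In particular, $D(\T)$ depends only on the type of $\T$.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
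Statement (1) follows from Theorem~\ref{thm:unique} and Lemma~\ref{lem:types}. For (2), let $m(\T)$ be the number of vertex orbits of $\T$, and put $\theta(\T)=m(\T)\,\kappa_d\,D(\T)^{-1/2}$. By Lemmas~\ref{lem:cover} and~\ref{lem:program}, every periodic set with a Delaunay triangulation of the type of $\T$ has covering density at least $\theta(\T)$. By the same lemmas, the image of an optimal realization of $\T$ is a periodic set with at most $m(\T)$ translates and with covering density at most $\theta(\T)$. Hence the least covering density with at most $m$ translates is attained, and it equals
\[
\min\{\theta(\T):m(\T)\leq m\}.
\]
This minimum is over finitely many types by Lemma~\ref{lem:types}.
\end{proof}

\end{document}
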